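\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\lto}{\mathord{<}}
\newcommand{\res}{\mathord{\restriction}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ult}{Ult}

\title[An application of iterated ultrapowers to HOD]
{An application of iterated ultrapowers to $\HOD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Iterated ultrapowers are used to give a short proof of the theorem of Gitik and Merimovich that all regular uncountable cardinals can be measurable in $\HOD$. One extender suffices, and no Prikry type forcing is defined or quoted.
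\end{abstract}
\maketitle

\section{Introduction}
Extending \cite{CFG}, Gitik and Merimovich \cite{GM} obtained the following:
\begin{theorem*}
Let $\kappa<\lambda$ with $\lambda$ measurable. Suppose $\langle E_\xi\mid\xi<\lambda\rangle$ is a Mitchell increasing sequence of extenders with critical point $\kappa$, and each $\Ult(V,E_\xi)$ includes $V_{\lambda+2}$ and is closed under $\lto\lambda$-sequences. Then some model of ZFC satisfies that every regular uncountable cardinal is measurable in $\HOD$.
\end{theorem*}
The difficulty lies at successors of singular cardinals. In \cite{GM} it is met by the supercompact extender based Magidor--Radin forcing. That proof therefore rests on the theory developed in \cite{MerRadin}: the Prikry property, the preservation of $\lambda$ and of its reflections, and the preservation of the inaccessibility of $\kappa$. Recently Blue, Larson and Sargsyan \cite{BLS} reached a stronger conclusion from much less consistency strength. Their proof uses determinacy, hod mice, and forcing the Axiom of Choice over a Nairian model.

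We give a proof which needs neither theory, and which uses only the extender $E_0$.
\begin{theoremIntro}\label{main}
Let $\kappa<\lambda$ with $\lambda$ measurable. Suppose $j\colon V\to M$ is an extender embedding such that $\crit j=\kappa$, $V_{\lambda+2}\subseteq M$, and $j\res\beta\in M$ for each $\beta<\lambda$. Then a generic extension of $V$ contains a transitive model of ZFC in which every regular uncountable cardinal is measurable in $\HOD$.
\end{theoremIntro}

Here is the idea. Iterate $j$, and let $\kappa_k,\lambda_k$ be the images of $\kappa,\lambda$ in the $k$-th iterate $M_k$. The $\lambda_k$'s will be the regular uncountable cardinals of the final model. At a limit stage $\delta$, sending an ordinal to its earliest preimage injects $[\kappa_\delta,\lambda_\delta)$ into $\kappa_\delta$. We want a model containing the bounded pieces of this injection but not the whole of it. So we record the preimages of each ordinal, and hide the place where they begin by prolonging them downwards according to a Cohen function. For each nonlimit $k$, the resulting model $W$ can be rebuilt from a Cohen function over a small extension of $M_k$, and bounded changes to this function do not change $W$. The first fact preserves the $\lambda_k$'s, and the second makes them measurable in $\HOD$.

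The method has several sources. Obtaining Prikry and Radin extensions from iterations goes back to Bukovsk\'y \cite{Buk77}, Dehornoy \cite{Deh} and Radin \cite{Radin}. Merimovich \cite{MerRev} obtained an extender based Prikry generic from a Cohen generic and an iteration of length $\omega$. Closest to this work is Hayut \cite{Hayut}, who derives the properties of such extensions from their inclusion in the iterates, and uses Bukovsk\'y's covering theorem to get genericity without naming a forcing. Lemma~\ref{small} adapts his argument. Altering a generic along the range of an embedding, as in Claim~\ref{restart}, is an idea of Woodin (see \cite{Cum}). The final collapsing and coding follow \cite{GM}. What we add is a recursion which can be restarted at every successor stage of a long iteration (Definition~\ref{tree}), and its use in controlling $\HOD$.

Section~\ref{sec:things} lists the general facts we use. Section~\ref{sec:iteration} sets up the iteration, and Section~\ref{sec:model} constructs $W$. Theorem~\ref{main} is proved in Section~\ref{sec:global}. Apart from Theorem~\ref{buk}, only textbook material on forcing and ultrapowers is needed, for which see \cite{Jech}.

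\section{Forcing things}\label{sec:things}
A measure on $\lambda$ is a nonprincipal $\lambda$-complete ultrafilter. If $M$ is an inner model of ZFC and $x$ is a set of ordinals, or of pairs of ordinals, then $M[x]$ is the least inner model of ZFC including $M\cup\{x\}$. Ground models are available as predicates in their generic extensions.

We use the following three standard facts.
\begin{itemize}
\item (L\'evy--Solovay) A measure on $\lambda$ generates a measure in any extension by a forcing of size less than $\lambda$.
\item (Easton) If $\lambda$ is regular, $P$ is $\lambda$-c.c.\ and $Q$ is $\lto\lambda$-closed, then every $\lto\lambda$-sequence of ordinals added by $P\times Q$ is added by $P$.
\item (Homogeneity) If $P\in M$ is weakly homogeneous, then a set of ordinals which is ordinal definable from $z\in M$ in a $P$-extension of $M$ lies in $M$, and is ordinal definable there from $z$ and $P$.
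\end{itemize}

\begin{claim}\label{product}
Assume that in $M$, $U$ is a measure on $\lambda$, $|P|<\lambda$, and $Q$ is $\lto\lambda$-closed. Let each of $G\subseteq P$ and $g\subseteq Q$ be $M$-generic. Then $g$ is $M[G]$-generic. In $M[G][g]$, $\lambda$ is inaccessible, $U$ generates a $\lambda$-complete filter, and ordinals of $M$-cofinality at least $\lambda$ have cofinality at least $\lambda$.
\end{claim}
\begin{proof}
$M[g]$ has no new subsets of $P$, so $G$ is $M[g]$-generic and $G\times g$ is $M$-generic. The other assertions hold in $M[G]$ since $P$ is small, and persist by Easton's lemma.
\end{proof}

\begin{theorem}[Bukovsk\'y \cite{Buk73}; see \cite{FFS} for a short proof]\label{buk}
Let $M\subseteq N$ be inner models of ZFC and let $\mu$ be an infinite cardinal of $M$. Assume that for each $f\colon\alpha\to\On$ in $N$ there is a function $F\in M$ such that $f(\eta)\in F(\eta)$ and $|F(\eta)|^M\le\mu$ for all $\eta<\alpha$. Then $N$ is a $\mu^+$-c.c.\ generic extension of $M$.
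\end{theorem}

\begin{claim}\label{down}
Assume $x\subseteq\mu$ lies in a $\mu^+$-c.c.\ generic extension $M[G]$. Let $M'\subseteq M$ be an inner model of ZFC including $V^M_{\mu+2}$. Then $x$ lies in an extension $M'[G']\subseteq M[G]$ by a forcing of size at most $2^\mu$ in $M'$.
\end{claim}
\begin{proof}
Take the forcing to be a complete Boolean algebra. By the chain condition, the values of the statements $\xi\in\dot x$, for $\xi<\mu$, generate a complete subalgebra $B$ of size at most $2^\mu$. A copy of $B$, together with this list of values, is coded by a subset of $\mathcal P(\mu)$, so it lies in $M'$. The copy $G'$ of $G\cap B$ is generic over $M$, hence over $M'$, and it determines $x$.
\end{proof}

\section{The iteration}\label{sec:iteration}
Let $j$ be as in Theorem~\ref{main}. We begin with two reductions.

First, we may take $\lambda$ to be the least measurable above $\kappa$. The models $V$ and $M$ agree on the measurability of cardinals $\le\lambda$. Thus $\kappa$ is a limit of measurables, $j(\kappa)$ is a limit of measurables in $M$, and $\lambda<j(\kappa)$.

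Second, let $E$ be the extender of length $\eta=\sup j''\lambda$ derived from $j$. Its ultrapower is the transitive collapse of $\bigcup\{j(Y)\mid |Y|<\lambda\}$. This class includes $V^M_\eta$, and hence $V_{\lambda+2}$ and the maps $j\res\beta$, $\beta<\lambda$. So we may assume $M=\Ult(V,E)$, and then each element of $M$ lies in $j(Y)$ for some $Y$ of size less than $\lambda$.

Let $\langle M_k,j_{k,l}\mid k\le l\in\On\rangle$ be the iteration of $V$ by $E$. That is, $M_0=V$, $M_{k+1}=\Ult(M_k,j_{0,k}(E))$, and direct limits are taken at limit stages. The iteration from $k$ on is definable in $M_k$, being its own iteration by $j_{0,k}(E)$. The models are well founded by Gaifman's argument.\footnote{By elementarity a first ill founded stage $\delta$ is a limit. Let $\xi$ be the least ordinal sent by $j_{0,\delta}$ into the ill founded part. For some $k<\delta$, an ordinal below $j_{0,k}(\xi)$ is sent there by $j_{k,\delta}$. But by elementarity $j_{0,k}(\xi)$ is the least such ordinal.}

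Fix a measure $U$ on $\lambda$. Let $Q$ be the Cohen forcing consisting of the functions $p\colon[\kappa,\beta)\to\kappa$, $\beta<\lambda$, ordered by extension. It is $\lto\lambda$-closed and has size $\lambda$. Let $\kappa_k,\lambda_k,U_k,Q_k$ be the images of $\kappa,\lambda,U,Q$ under $j_{0,k}$, and set
\[
I_k=[\kappa_k,\lambda_k).
\]
The sequence of critical points $\kappa_k$ is continuous, and $\kappa_k<\lambda_k<\kappa_{k+1}$. For $k\le l$ the models $M_k$ and $M_l$ have the same $V_{\lambda_k+2}$, and $j_{k,l}$ maps $I_k$ into $I_l$.

\begin{claim}\label{width}
Assume $k\le l$. Each $x\in M_l$ lies in $j_{k,l}(Y)$ for some $Y\in M_k$ with $|Y|^{M_k}<\lambda_k$.
\end{claim}
\begin{proof}
By induction on $l$. The case $l=k$ and the limit case are immediate. If $x\in M_{l+1}$ then $x\in j_{l,l+1}(Y')$ for some $Y'$ of size less than $\lambda_l$ in $M_l$. By induction $Y'\in j_{k,l}(Z)$ with $|Z|^{M_k}<\lambda_k$. Let $Y$ be the union of those members of $Z$ which have size less than $\lambda_k$ in $M_k$.
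\end{proof}
Taking the supremum, or the intersection, of the relevant members of $Y$ we get the following.
\begin{corollary}\label{cofinal}
$j_{k,l}''\lambda_k$ is cofinal in $\lambda_l$. Each set in $U_l$ includes $j_{k,l}(B)$ for some $B\in U_k$. Each dense open subset of $Q_l$ in $M_l$ includes $j_{k,l}(D)$ for some dense open $D\subseteq Q_k$ in $M_k$.
\end{corollary}

Let us decide where to stop. Call an ordinal \emph{nonlimit} if it is $0$ or a successor. Let $\theta$ be the least limit ordinal such that
\[
\cf^{M_k}\theta\ge\lambda_k\quad\text{for each nonlimit }k<\theta.
\]
There is such an ordinal. Indeed, if $\chi$ is regular and $E\in H_\chi$, then counting representatives gives $|j_{0,k}(H_\chi)|\le|H_\chi|+|k|$ by induction on $k$, so $|H_\chi|^+$ has the displayed property. Note that $\theta=\kappa_\theta$.

By minimality, each limit $\delta<\theta$ has a \emph{ladder} $(m,S)$. By this we mean that $m<\delta$ is nonlimit, $S\in M_m$ is a cofinal subset of $(m,\delta)$ consisting of successor ordinals, and $|S|^{M_m}<\lambda_m$.

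\section{The intermediate model}\label{sec:model}
Let $h\colon I_0\to\kappa$ be $Q$-generic over $V$. In this section we work in $V[h]$.

For $k\le l\le\theta$ and $\gamma\in I_l$, the \emph{thread} of $\gamma$ from stage $k$ is the set of its preimages,
\[
t_k(\gamma)=\bigcup_{k\le i\le l}\{\xi\in I_i\mid j_{i,l}(\xi)=\gamma\}.
\]
Its maximum is $\gamma$, and $t_k(\xi)=t_k(\gamma)\cap(\xi+1)$ for each $\xi\in t_k(\gamma)$.

Assume $g\colon I_k\to\kappa_k$ is $Q_k$-generic over $M_k$. Extend it to a function $g^*$ on $\bigcup_{k\le l\le\theta}I_l$ by setting
\[
g^*\res I_l=\bigcup_{\beta<\lambda_k}j_{k,l}(g\res\beta).
\]
By Corollary~\ref{cofinal}, $g^*\res I_l$ is $Q_l$-generic over $M_l$. Its values are below $\kappa_l$, so later embeddings do not move them. Hence $g^*$ is constant on $t_k(\gamma)$, with value below $\min t_k(\gamma)$.

\begin{definition}\label{tree}
Let $g$ be as above, and let $a$ be a function on $\kappa_k$ with $a(\gamma)\subseteq\gamma+1$ for all $\gamma$. Define the function $c=c(k,a,g)$ on $\lambda_\theta$ by the recursion
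\[
c(\gamma)=\begin{cases}
a(\gamma)&\gamma<\kappa_k,\\
t_k(\gamma)\cup c(g^*(\gamma))&\gamma\in I_l,\ k\le l\le\theta,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
\end{definition}
We always have $c(\gamma)\subseteq\gamma+1$. So in the middle case the thread is recovered by
\begin{equation}\label{recover}
t_k(\gamma)=c(\gamma)\setminus(g^*(\gamma)+1).
\end{equation}
We identify $c$ with the set of pairs $\langle\xi,\gamma\rangle$ such that $\xi\in c(\gamma)$.

\begin{claim}\label{invariant}
Assume $g,g'$ are $Q_k$-generic over $M_k$ and agree on $[\beta,\lambda_k)$, where $\beta\in I_k$. Let $c=c(k,a,g)$ and $c'=c(k,a,g')$. Then $M_\theta[c]=M_\theta[c']$.
\end{claim}
\begin{proof}
By symmetry it is enough to show $c'\in M_\theta[c]$. Set
\[
R=\bigcup_{k\le l\le\theta}[\kappa_l,j_{k,l}(\beta)).
\]
Outside $R$ the functions $g^*$ and $g'^*$ agree. Each thread $t_k(\gamma)$ is included in $R$ or disjoint from it, and $R$ is the union of the threads of the points of $R\cap I_\theta$. The restrictions of $g^*$ and $g'^*$ to $R\cap I_\theta$ are conditions in $Q_\theta$, so they lie in $M_\theta$. By \eqref{recover}, $M_\theta[c]$ therefore contains $R$, $t_k\res R$ and $g'^*\res R$.

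Now $M_\theta[c]$ computes $c'$ by the recursion
\[
c'(\gamma)=\begin{cases}
t_k(\gamma)\cup c'(g'^*(\gamma))&\gamma\in R,\\
c(\gamma)&c(\gamma)\cap R=\emptyset,\\
(c(\gamma)\setminus\zeta)\cup c'(\zeta)&\gamma\notin R,\ \zeta=\max(c(\gamma)\cap R).
\end{cases}
\]
We check by induction that the cases are exhaustive and correct. Only points $\gamma\in I_l\setminus R$ with $l\ge k$ need attention. Let $\eta=g^*(\gamma)=g'^*(\gamma)$. Then $c(\gamma)$ and $c'(\gamma)$ are obtained from $c(\eta)$ and $c'(\eta)$ by adding the same set $t_k(\gamma)$, which lies above $\eta$ and misses $R$. If $\eta\in R$ the third case holds with $\zeta=\eta$. Otherwise $\gamma$ inherits the case which holds for $\eta$.
\end{proof}

From now on let
\[
c=c(0,\langle\emptyset\mid\gamma<\kappa\rangle,h)\qquad\text{and}\qquad W=M_\theta[c].
\]
Let us restart this construction at a later stage. Set $h_0=h$. For $k=i+1<\theta$ define $h_k\colon I_k\to\kappa_k$ by
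\[
h_k(\gamma)=\begin{cases}
\xi&\gamma=j_{i,k}(\xi),\\
h^*(\gamma)&\gamma\notin\ran j_{i,k}.
\end{cases}
\]
\begin{claim}\label{restart}
For each nonlimit $k<\theta$, the function $h_k$ is $Q_k$-generic over $M_k$, and $c=c(k,c\res\kappa_k,h_k)$.
\end{claim}
\begin{proof}
We may assume $k=i+1$. For $\beta\in I_i$ let $p_\beta$ and $q_\beta$ be the restrictions of $h^*$ and $h_k$, respectively, to $[\kappa_k,j_{i,k}(\beta))$. Since $j_{i,k}\res\beta\in M_k$, both are in $Q_k$. They differ only inside $j_{i,k}''\beta$, a set of size less than $\kappa_k$ in $M_k$.

Let $D\in M_k$ be dense open in $Q_k$, and argue in $M_k$. Call a function $r\colon[\alpha,\alpha')\to\kappa_k$, where $\alpha<\alpha'$ are in $I_k$, a \emph{block} if $p\cup r\in D$ for every condition $p$ with domain $[\kappa_k,\alpha)$. There are fewer than $\lambda_k$ such $p$, so by treating them one after another we get a block starting at any given $\alpha$. Hence densely many conditions include $\kappa_k$ blocks with disjoint domains. Since $h^*\res I_k$ is generic, some $p_\beta$ does so. One of these blocks is also included in $q_\beta$, so $q_\beta\in D$. Thus $h_k$ is generic.

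It remains to verify that $c(\gamma)=t_k(\gamma)\cup c(h_k^*(\gamma))$ for $\gamma\in I_l$, $l\ge k$. If $\gamma=j_{i,l}(\xi)$, then $h_k^*(\gamma)=\xi$ and
\[
c(\gamma)=t_k(\gamma)\cup t_0(\xi)\cup c(h^*(\xi))=t_k(\gamma)\cup c(\xi).
\]
If $\gamma\notin\ran j_{i,l}$ then $t_0(\gamma)=t_k(\gamma)$. Also $h^*(\gamma)=h_k^*(\gamma)$, because $j_{k,l}(p_\beta)$ and $j_{k,l}(q_\beta)$ differ only inside $j_{k,l}(j_{i,k}''\beta)=j_{i,l}''\beta$.
\end{proof}

The next lemma shows that the part of $c$ constructed before a restart is small.
\begin{lemma}\label{small}
For each nonlimit $k<\theta$ there is an extension $N_k\subseteq V[h]$ of $M_k$, by a forcing of size less than $\kappa_k$, such that $c\res\kappa_k\in N_k$. Moreover, $h_k$ is $N_k$-generic, and the model $W_k=N_k[h_k]$ includes $W$.
\end{lemma}
\begin{proof}
The second sentence follows from the first by Claims \ref{product} and~\ref{restart}, since the iteration from $k$ on is definable in $M_k$. Note that $W_k$ is then an extension of $M_k$ by a forcing of size $\lambda_k$.

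We prove the first sentence by induction, starting with $N_0=V$. To get $N_{\delta+1}$ it is enough to show that $c\res\lambda_\delta$ lies in a $\lambda_\delta^+$-c.c.\ extension of $M_\delta$ inside $V[h]$. Indeed, Claim~\ref{down} then applies with $M'=M_{\delta+1}$, in which $2^{\lambda_\delta}<\kappa_{\delta+1}$, and $c$ is trivial on $[\lambda_\delta,\kappa_{\delta+1})$. If $\delta$ is nonlimit then $W_\delta$ is such an extension.

So assume $\delta$ is a limit, with ladder $(m,S)$. We verify the hypothesis of Theorem~\ref{buk} for $M_\delta\subseteq M_\delta[c\res\lambda_\delta]$. Let $f\colon\alpha\to\On$ be in the latter model. By induction, $f\in W_k$ for each nonlimit $k<\delta$. Call a function $K\in M_\delta$ on $\alpha$ \emph{narrow} if its values have size at most $\lambda_\delta$ in $M_\delta$. We claim that for each $k\in S$ there is a narrow $K_k$ such that
\begin{equation}\label{partial}
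f(\eta)\in K_k(\eta)\quad\text{for all }\eta\in\alpha\cap\ran j_{k,\delta}.
\end{equation}
Working in $W_k$, use Claim~\ref{width} to choose, for each $\xi$ with $j_{k,\delta}(\xi)<\alpha$, a set $Y_\xi$ of size less than $\lambda_k$ in $M_k$ such that $f(j_{k,\delta}(\xi))\in j_{k,\delta}(Y_\xi)$. Taking the union of the possible values of a name for $Y_\xi$, we get a function $F_k\in M_k$ on $\alpha$ whose values have size at most $\lambda_k$ in $M_k$, with $Y_\xi\subseteq F_k(\xi)$ for all these $\xi$. Then $K_k=j_{k,\delta}(F_k)\res\alpha$ is as claimed.

Property \eqref{partial} is expressible in $W_m$. So we may choose in $W_m$ a sequence $\langle K_k,Z_k\mid k\in S\rangle$, where $K_k$ is narrow and satisfies \eqref{partial}, $Z_k$ has size less than $\lambda_m$ in $M_m$, and $K_k\in j_{m,\delta}(Z_k)$. Taking the union of the possible values again, we get one set $Z$ of size at most $\lambda_m$ in $M_m$ which includes every $Z_k$. Define in $M_\delta$
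\[
F(\eta)=\bigcup\{K(\eta)\mid K\in j_{m,\delta}(Z)\text{ is narrow}\}.
\]
Then $F$ is narrow. Each $\eta<\alpha$ is in $\ran j_{k,\delta}$ for some $k\in S$, so $f(\eta)\in F(\eta)$.
\end{proof}

We can now find the cardinals of $W$. For $l<\theta$, call a subset of $\lambda_l$ \emph{large} if it includes a member of $U_l$.
\begin{claim}\label{cardinals}
The following hold in $W$.
\begin{enumerate}
\item $\theta$ is inaccessible, and so is $\lambda_k$ for each nonlimit $k<\theta$.
\item For each $l<\theta$ the large subsets of $\lambda_l$ form a $\lambda_l$-complete filter.
\item $\lambda_\delta=\kappa_\delta^+$ for each limit $\delta<\theta$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $k<\theta$ be nonlimit. By Claim~\ref{product}, $\lambda_k$ is inaccessible and $\cf\theta\ge\lambda_k$ in $W_k$, hence also in $W$. This gives (1). By Corollary~\ref{cofinal} each large subset of $\lambda_l$, $l\ge k$, includes $j_{k,l}(B)$ for some $B\in U_k$. So Claim~\ref{product} also gives:
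\begin{itemize}
\item[$(*)_k$] If $k\le l<\theta$, then in $W_k$ the intersection of fewer than $\lambda_k$ large subsets of $\lambda_l$ is large.
\end{itemize}
This proves (2) for nonlimit $l$.

Let $\delta<\theta$ be a limit, with ladder $(m,S)$. Assume $\langle X_\xi\mid\xi<\kappa_\delta\rangle\in W$ is a sequence of large subsets of $\lambda_\delta$. For $k\in S$ the set $\bigcap_{\xi<\kappa_k}X_\xi$ is large by $(*)_k$. Hence $\bigcap_{\xi<\kappa_\delta}X_\xi$ is large by $(*)_m$. Since final segments of $\lambda_\delta$ are large, it follows that $\cf^W\lambda_\delta>\kappa_\delta$.

On the other hand, $\gamma\mapsto\min t_0(\gamma)$ injects $I_\delta$ into $\kappa_\delta$. For $\beta\in I_\delta$ its restriction to $[\kappa_\delta,\beta)$ lies in $W$ by \eqref{recover}, because $h^*\res[\kappa_\delta,\beta)\in Q_\delta\subseteq M_\theta$. This proves (3), and with it (2) for $l=\delta$.
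\end{proof}

We turn to definability in $W$. Let $C=\{\kappa_k\mid k\le\theta\}$. Then $C=t_0(\kappa_\theta)$ is a final segment of $c(\kappa_\theta)$, so $C\in W$. Also $C$ lies in every $N_k$: we have $C\setminus\kappa_k\in M_k$, and if $k=i+1$ then $C\cap\kappa_k$ is a final segment of $c(\kappa_i)$.

\begin{claim}\label{measured}
Assume $l<\theta$, and $X\subseteq\lambda_l$ is definable in $W$ from $C$ and a parameter $z\in M_\theta$. Then $X$ or its complement is large.
\end{claim}
\begin{proof}
Say $X=\{\xi<\lambda_l\mid W\vDash\varphi(\xi,C,z)\}$. We first show that $X\in N_k$ for each nonlimit $k<\theta$. Given $q\in Q_k$, overwrite an initial segment of $h_k$ by $q$. The result $g$ is $N_k$-generic, and $M_\theta[c(k,c\res\kappa_k,g)]=W$ by Claims \ref{invariant} and~\ref{restart}. Thus no condition in $Q_k$ decides, over $N_k$, the statement
\[
\text{``$M_\theta[c(k,c\res\kappa_k,\dot g)]$ contains $C$ and satisfies $\varphi(\xi,C,z)$''}
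\]
in a way which disagrees with $X$. So $X$ is the set of $\xi<\lambda_l$ for which the empty condition forces this statement, and $X\in N_k$.

By L\'evy--Solovay we are done if $l$ is nonlimit. Assume $l$ is a limit, with ladder $(m,S)$. For $k\in S$ the preimage of $X$ under $j_{k,l}$ lies in $N_k$. So there is $B_k\in U_k$ such that $j_{k,l}''B_k$ is included in $X$ or disjoint from it. Choose such a sequence $\langle B_k\mid k\in S\rangle$ in $W_m$. By $(*)_m$ the set $B=\bigcap_{k\in S}j_{k,l}(B_k)$ is large. Any two points of $B$ lie in $\ran j_{k,l}$ for a common $k\in S$, and hence in $j_{k,l}''B_k$. Thus $B$ is included in $X$ or disjoint from it.
\end{proof}

\section{The global result}\label{sec:global}
It remains to collapse the cardinals between the $\lambda_k$'s and to code the measures. Work in $W$. The sequence $\langle\lambda_k\mid k<\theta\rangle$ is definable from $C$ and $V_\theta^{M_\theta}$, since $\lambda_k$ is the least measurable of $M_\theta$ above $\kappa_k$. Let $\rho\le\theta$ be the least limit ordinal for which $\kappa_\rho$ is regular. Then $\rho=\kappa_\rho$ is inaccessible.

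Let $P$ be the product, with supports bounded in $\rho$, of $\Col(\omega,\lto\lambda_0)$ and the forcings $\Col(\lambda_k,\lto\lambda_{k+1})$, $k<\rho$. Let $G\subseteq P$ be generic over $V[h]$.
\begin{claim}\label{collapse}
In $W[G]$, $\rho$ is inaccessible, GCH holds below $\rho$, and the regular uncountable cardinals below $\rho$ are exactly the $\lambda_k$, $k<\rho$.
\end{claim}
\begin{proof}
For nonlimit $k<\rho$ write $P=P_k\times P^k$, where $P^k$ consists of the factors $\Col(\lambda_l,\lto\lambda_{l+1})$ with $l\ge k$. Then $P^k$ is $\lto\lambda_k$-closed. The forcing $P_k$ is the product of a small forcing with a L\'evy collapse of the inaccessible $\lambda_k$, so it is $\lambda_k$-c.c.\ of size $\lambda_k$. By Easton's lemma all new $\lto\lambda_k$-sequences of ordinals are added by $P_k$. Hence cofinalities which are at least $\lambda_k$ remain so, and $2^{<\lambda_k}=\lambda_k$ in $W[G]$. It follows that these $\lambda_k$ remain regular and $\rho$ remains inaccessible.

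Let $\delta<\rho$ be a limit. The new cofinality of $\lambda_\delta=(\kappa_\delta^+)^W$ is at least $\kappa_\delta$, which is singular. So $\lambda_\delta$ remains regular as well. The uncountable cardinals below $\lambda_0$, and the cardinals in the intervals $(\lambda_k,\lambda_{k+1})$, are collapsed. This identifies the regular cardinals below $\rho$ and gives GCH at them.

Finally, in $W[G]$ the cardinal $\kappa_\delta$ is a singular strong limit, so $2^{\kappa_\delta}=\kappa_\delta^{\cf\kappa_\delta}$. All the sequences counted on the right lie in the extension by a single $P_k$, $k<\delta$, where there are fewer than $\lambda_{\delta+1}$ of them. Hence $2^{\kappa_\delta}=\lambda_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $A\subseteq\rho$ in $M_\theta$ with $V_\rho^{M_\theta}\subseteq L_\rho[A]$. In $W[G]$ take the Easton product of Cohen forcings which makes, for each $\alpha<\rho$,
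\[
2^{\aleph_{\alpha+1}}=\begin{cases}\aleph_{\alpha+3}&\alpha\in A,\\ \aleph_{\alpha+2}&\alpha\notin A.\end{cases}
\]
Let $H$ be generic for it over $V[h][G]$. By Easton's theorem the cofinalities below $\rho$ and the inaccessibility of $\rho$ are preserved. So $Z=V_\rho^{W[G][H]}$ is a model of ZFC whose regular uncountable cardinals are the $\lambda_k$, $k<\rho$.

Fix $k<\rho$. The class $A$ is definable in $Z$, hence $U_k\in L_\rho[A]\subseteq\HOD^Z$. Let $\bar U_k\in\HOD^Z$ be the filter which $U_k$ generates there.

Both of the forcings used over $W$ are weakly homogeneous, and they are definable from $C$ and parameters in $M_\theta$. Applying homogeneity twice, we see that each set of ordinals in $\HOD^Z$ lies in $W$, and is definable in $W$ from $C$ and a parameter in $M_\theta$. In particular $\HOD^Z\subseteq W$. Thus in $\HOD^Z$ the nonprincipal filter $\bar U_k$ is $\lambda_k$-complete by Claim~\ref{cardinals}, and is an ultrafilter by Claim~\ref{measured}. So $\lambda_k$ is measurable in $\HOD^Z$.
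\end{proof}

\end{document}
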